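\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{paralist}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}
\newcommand{\set}[1]{{\left\{#1\right\}}}
\DeclareMathOperator{\Der}{Der}

\numberwithin{equation}{section}

\begin{document}

\title[The Saito criterion for holonomic divisors]{An elementary proof of the Saito criterion for holonomic divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the freeness criterion for holonomic divisors due to Epure and Schulze.
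It rests on cancellation along a regular sequence and on Sard's theorem for functions.
\end{abstract}

\maketitle

\section{Introduction}

In work of Abe, Horiguchi, Masuda, Murai and Sato (see \cite{AHMMS20}), complete intersection Artin algebras arise by evaluating the logarithmic derivations of certain free arrangements on a quadratic form.
Terao asked whether the complete intersection property in turn detects freeness.
Epure and Schulze showed that it does for all holonomic divisors (see \cite[Thm.~1.1]{ES17}).
This note contains a direct proof of their theorem.

Let $D$ be a reduced hypersurface in a complex manifold, with local equation $f$.
A derivation $\delta$ is \emph{logarithmic} if $\delta(f)\in\ideal{f}$.
Such derivations form a coherent sheaf, and $D$ is \emph{free} if this sheaf is locally free.
The manifold is partitioned into connected immersed submanifolds, the \emph{logarithmic strata}, whose tangent spaces consist of the values of logarithmic derivations.
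One calls $D$ \emph{holonomic} if this partition is locally finite (see \cite[(1.5), (3.2), (3.8)]{Sai80}).

\begin{thm}[Epure--Schulze]\label{main}
Let $f\in\cO_X$ be a reduced equation of a hypersurface germ $D\subseteq X=(\CC^n,0)$.
For $\gamma\in\cO_X$ and an $\cO_X$-submodule $\Theta$ of the module $\Der(-\log D)$ of logarithmic derivations, set
\[
I_\gamma=\Der(-\log D)(\gamma),\quad
J_\gamma=\Der_\CC(\cO_X)(\gamma),\quad
A_\gamma=\cO_X/\Theta(\gamma).
\]

\begin{asparaenum}[(a)]

\item\label{ma} Let $D$ be holonomic and $\Gamma\subseteq\mm_X$ a finite dimensional $\CC$-vector space with $V(\Gamma)=\set{0}$.
Then the following holds for all $\gamma$ in a non-empty Zariski open subset of $\Gamma$.
One has $V(I_\gamma)\subseteq\set{0}$, with equality unless $I_\gamma=\cO_X$, and $A_\gamma$ is a complete intersection Artin algebra for a suitable $\Theta$.

\item\label{mb} Let $\gamma\in\mm_X^2$ and $\Theta$ be such that $A_\gamma$ is a complete intersection Artin algebra, that is, $\Theta(\gamma)$ is generated by a regular sequence $f_1,\dots,f_n\in\mm_X$.
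For any $\delta_1,\dots,\delta_n\in\Theta$ with $\delta_j(\gamma)=f_j$, the following are equivalent.
\begin{itemize}
\item[\textup{(i)}] $f\cdot J_\gamma\subseteq\Theta(\gamma)$.
\item[\textup{(ii)}] $D$ is free and $\delta_1,\dots,\delta_n$ is a basis of $\Der(-\log D)$.
\item[\textup{(iii)}] $\Theta=\Der(-\log D)$.
\item[\textup{(iv)}] $f\cdot\Der_\CC(\cO_X)\subseteq\Theta$.
\end{itemize}

\end{asparaenum}
\end{thm}

We prove part~\eqref{mb} in \S\ref{koszul} and part~\eqref{ma} in \S\ref{sard} and \S\ref{generic}.

\begin{rmk}\
\begin{enumerate}[(a)]

\item Suppose that $\gamma\in\mm_X^2$ and $V(I_\gamma)=\set{0}$.
This is the case in part~\eqref{mb}, and in part~\eqref{ma} if $\Gamma\subseteq\mm_X^2$.
Then $D$ is free exactly when $\cO_X/I_\gamma$ is a complete intersection, which answers Terao's question.
One direction is (iii)$\Rightarrow$(ii).
For the other, a basis applied to $\gamma$ gives a system of parameters of $\cO_X$, and hence a regular sequence, generating $I_\gamma$.

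\item The wording of \cite[Thm.~1.1]{ES17} needs two corrections, both made above.
It omits the case $I_\gamma=\cO_X$ in \eqref{ma}, and it has freeness of $D$ alone imply (i) in \eqref{mb}; see Examples~\ref{exa} and \ref{exb}.
In both places our statement is the one that the proof in \cite{ES17} establishes.
The hypothesis in \eqref{mb} that $\gamma$ has an isolated critical point is left out, since it follows from $\Theta(\gamma)\subseteq J_\gamma$.

\end{enumerate}
\end{rmk}

\begin{rmk}
In \cite{ES17}, part~\eqref{mb} is deduced from Wiebe's annihilator formulas (see \cite{Wie69}).
Part~\eqref{ma} is deduced from Flenner's local Bertini theorem (see \cite{Fle77}), by way of universally finite differentials, a comparison of analytic germs with spectra, and Saito's theorems on triviality along strata and analyticity of their unions.
None of these is used here.
For \eqref{mb} we cancel $f_n,\dots,f_1$ one at a time from a pair of congruences.
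For \eqref{ma} we need only the tangent spaces of the strata and the finiteness of their number.
The other inputs are the theorems of Sard and Fubini, the open mapping theorem, parametrization of curve germs, the Nullstellensatz and Nakayama's lemma.
The classical ideas behind the steps are credited in Remarks~\ref{credb} and \ref{creda} and in \S\ref{generic}.
\end{rmk}

\begin{rmk}
For central arrangements and generic homogeneous $\gamma$, finiteness of $\dim_\CC\cO_X/I_\gamma$ goes back to Solomon and Terao (see \cite{ST87}).
The freeness criterion in that case was found independently of \cite{ES17} by Abe, Maeno, Murai and Numata, who use the determinantal socle generator of a complete intersection (see \cite[Thm.~1.10]{AMMN18}).
For arbitrary analytic germs, Bruce and Roberts expressed finiteness in terms of critical points on strata, and related holonomicity to the existence of functions with this property (see \cite[p.~64, Thm.~3.3]{BR88} and the summary in \cite[\S2]{BAR18}).
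\end{rmk}

\section{Saito's criterion and Koszul's differential}\label{koszul}

The point of part~\eqref{mb} is that the determinant of $\delta_1,\dots,\delta_n$ is a unit multiple of $f$.
Let $x_1,\dots,x_n$ be coordinates on $X$ and write $\p_i=\p/\p x_i$.

\begin{proof}[Proof of Theorem~\ref{main}.\eqref{mb}]
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i) are immediate, so assume (i).
Any $n$ logarithmic derivations are tangent to $D$, and hence linearly dependent, at its smooth points.
As $f$ is reduced, it divides their determinant.
In particular,
\[
\Delta=\det(\delta_j(x_i))=hf\quad\text{for some }h\in\cO_X.
\]

Let $K=\bigoplus_kK_k$ be the exterior algebra of the free module $K_1=\Der_\CC(\cO_X)$.
Let $\iota\colon K_k\to K_{k-1}$ be contraction with $d\gamma$.
It is $\cO_X$-linear, and
\[
\iota(\delta\wedge\omega)=\delta(\gamma)\,\omega-\delta\wedge\iota\omega
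\quad(\delta\in K_1,\ \omega\in K),\qquad\iota^2=0.
\]
Put $\omega_k=\delta_k\wedge\dots\wedge\delta_1$ and $N_k=\ideal{f_1,\dots,f_k}K$, with $\omega_0=1$ and $N_0=0$.
Then $\iota\omega_k\equiv f_k\omega_{k-1}$ modulo $N_{k-1}$.
We claim that for each $k=n,\dots,0$ there are $\alpha\in K_k$ and $\beta\in K_{k+1}$ such that
\begin{equation}\label{descent}
\iota\alpha\equiv0,\qquad\omega_k\equiv h\alpha+\iota\beta\pmod{N_k}.
\end{equation}
For $k=n$ take $\alpha=f\,\p_n\wedge\dots\wedge\p_1$ and $\beta=0$.
Then $\omega_n=h\alpha$, and the coefficients $\pm f\p_i(\gamma)$ of $\iota\alpha$ lie in $\ideal{f_1,\dots,f_n}$ by (i).
If \eqref{descent} holds for some $k\ge1$, then there are $\alpha'\in K_{k-1}$ and $\beta'\in K_k$ with
\[
\iota\alpha\equiv f_k\alpha',\qquad\omega_k\equiv h\alpha+\iota\beta+f_k\beta'\pmod{N_{k-1}}.
\]
Applying $\iota$ to both congruences gives
\[
0\equiv f_k\,\iota\alpha',\qquad f_k\omega_{k-1}\equiv f_k(h\alpha'+\iota\beta')\pmod{N_{k-1}}.
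\]
Since $f_1,\dots,f_n$ is a regular sequence and $K$ is free, we may cancel $f_k$.
This proves the claim for $k-1$.

For $k=0$ the claim reads $1=h\alpha+\beta(\gamma)$ with $\alpha\in\cO_X$ and $\beta\in\Der_\CC(\cO_X)$.
Here $\beta(\gamma)\in\mm_X$ because $\gamma\in\mm_X^2$.
So $h$ is a unit.

In particular, $\delta_1,\dots,\delta_n$ are linearly independent.
For $\delta\in\Der(-\log D)$, Cramer's rule gives $\Delta\delta=\sum_j\Delta_j\delta_j$, where $\Delta_j$ is the determinant with $\delta$ in place of $\delta_j$.
As $\Delta_j\in\ideal{f}=\ideal{\Delta}$, we can divide by $\Delta$, and (ii) follows.
\end{proof}

\begin{rmk}\label{credb}
The first and last paragraphs of the proof are the easy half of Saito's criterion (see \cite[(1.8)]{Sai80}), and the reduction to invertibility of $h$ is as in \cite{ES17}.
The step from $k$ to $k-1$ is a connecting homomorphism of Koszul homology written out on elements (compare \cite[Thm.~1.6.16]{BH93}).
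We do not need it to be bijective, so no exactness of Koszul complexes and no comparison of resolutions enters.
For proofs of Wiebe's formulas themselves, see \cite[\S1]{SS07}, which uses both, and \cite{CT18}, which develops Northcott's theory of grade instead.
\end{rmk}

\begin{exa}\label{exb}
The divisor in $(\CC^2,0)$ defined by $f=xy$ is free.
For $\gamma=x^2+y^2$ and $\Theta=\ideal{x^2\p_x,y\p_y}$, the ideal $\Theta(\gamma)=\ideal{x^3,y^2}$ is generated by a regular sequence.
It does not contain $f\p_x(\gamma)=2x^2y$.
Thus the condition on $\delta_1,\dots,\delta_n$ cannot be removed from (ii).
\end{exa}

\section{Sard's theorem}\label{sard}

Let $D$ and $\Gamma$ be as in Theorem~\ref{main}.\eqref{ma}.
We first find a single suitable $\gamma$.
Represent $X$ by an open neighborhood of $0$ so small that
\begin{itemize}
\item it meets only finitely many logarithmic strata,
\item the sheaf of logarithmic derivations is generated on $X$ by vector fields $\theta_1,\dots,\theta_m$, and
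\item the elements of $\Gamma$ are holomorphic on $X$, with $0$ as their only common zero.
\end{itemize}
For a holomorphic function $\varphi$ on an open set $U\subseteq X$, put
\[
C(\varphi)=\set{p\in U\mid\theta_1(\varphi)(p)=\dots=\theta_m(\varphi)(p)=0}.
\]
For $\gamma\in\Gamma$ the germ of $C(\gamma)$ at $0$ is $V(I_\gamma)$.
Holonomicity enters only through the next lemma.

\begin{lem}\label{null}
The set $\varphi(C(\varphi))\subseteq\CC$ has Lebesgue measure zero.
\end{lem}

\begin{proof}
Sard's theorem states that the critical values of a $C^\infty$ map between manifolds form a null set (see \cite{Sar42}).
The $\theta_i$ span the tangent spaces of each stratum $S$.
So the differential of $\varphi|_{S\cap U}$ vanishes on $C(\varphi)\cap S$, and $\varphi(C(\varphi)\cap S)$ is a null set.
Now take the union over the finitely many strata.
\end{proof}

We apply this first to quotients of elements of $\Gamma$, and then to $\gamma$ itself.

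\begin{prp}\label{one}
There is a $\gamma\in\Gamma$ with $V(I_\gamma)\subseteq\set{0}$.
\end{prp}

\begin{proof}
For each $\eta$ in a fixed basis of $\Gamma$, consider
\[
B_\eta=\set{\gamma\in\Gamma\mid\gamma(p)=0\ne\eta(p)\text{ for some }p\in C(\gamma)}.
\]
As the projection of a locally closed subset of $X\times\Gamma$, this set is $\sigma$-compact and hence measurable.
Fix $\gamma\in\Gamma$ and put $\varphi=\gamma/\eta$ on $U=\set{\eta\ne0}$.
Suppose that $t\in\CC$ and $\gamma-t\eta\in B_\eta$, with corresponding point $p$.
By the quotient rule, $\varphi-t=(\gamma-t\eta)/\eta$ and all $\theta_i(\varphi)$ vanish at $p$.
Thus $t\in\varphi(C(\varphi))$.
By Lemma~\ref{null}, $B_\eta$ meets each complex line $\gamma+\CC\eta$ in a null set of that line.
By Fubini's theorem, $B_\eta$ is a null set in $\Gamma$.

Choose $\gamma$ outside the finitely many $B_\eta$.
Since $0$ is the only common zero of the basis, $\gamma$ has no zero on $C(\gamma)\setminus\set{0}$.

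Suppose that $C(\gamma)$ has positive dimension at $0$.
Then it contains an irreducible curve germ through $0$.
A parametrization of this germ (see \cite[\S6.1]{Chi89}) is a non-constant holomorphic map $c$ from a disc to $C(\gamma)$ with $c(0)=0$.
The function $\gamma\circ c$ vanishes exactly where $c$ does, so it is not constant.
By the open mapping theorem, its image is a non-empty open subset of $\CC$ contained in $\gamma(C(\gamma))$.
This contradicts Lemma~\ref{null}.
\end{proof}

\begin{rmk}\label{creda}
Passing from the pencil $\gamma-t\eta$ to the function $\gamma/\eta$ is the classical device for proving Bertini's theorem (see \cite[p.~137]{GH78}).
The use of Sard's theorem on each stratum is equally standard in transversality theory.
Applying it once more to $\gamma$ spares us from knowing how the curve $c$ meets the strata.
This is why no structure theory of the stratification is required.
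\end{rmk}

\section{Generic functions}\label{generic}

The passage from one function to a Zariski open set of functions is the usual semicontinuity of colength.
We include the argument.

\begin{proof}[Proof of Theorem~\ref{main}.\eqref{ma}]
By Proposition~\ref{one} and the Nullstellensatz, there is a $\gamma_0\in\Gamma$ for which $\ell=\dim_\CC\cO_X/I_{\gamma_0}$ is finite.
In the finite dimensional space $\cO_X/\mm_X^{\ell+1}$, the image of $I_\gamma$ is spanned by the classes of $x^a\theta_i(\gamma)$, where $|a|\le\ell$ and $1\le i\le m$.
These depend linearly on $\gamma$.
So the condition
\[
\dim_\CC\cO_X/(I_\gamma+\mm_X^{\ell+1})\le\ell
\]
is a lower bound on the rank of a matrix of linear forms on $\Gamma$.
It defines a Zariski open set containing $\gamma_0$.

For $\gamma$ in this set, the $\ell+1$ inclusions
\[
\cO_X\supseteq I_\gamma+\mm_X\supseteq\dots\supseteq I_\gamma+\mm_X^{\ell+1}
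\]
cannot all be strict.
Hence $\mm_X^k\subseteq I_\gamma+\mm_X^{k+1}$ for some $k\le\ell$, and $\mm_X^k\subseteq I_\gamma$ by Nakayama's lemma.
Thus $V(I_\gamma)\subseteq\set{0}$, with equality unless $I_\gamma=\cO_X$.

Finally, choose $\delta_j\in\Der(-\log D)$ with $\delta_j(\gamma)=x_j^{\ell+1}$ for $j=1,\dots,n$.
For $\Theta=\ideal{\delta_1,\dots,\delta_n}$ we obtain the complete intersection Artin algebra
\[
A_\gamma=\cO_X/\ideal{x_1^{\ell+1},\dots,x_n^{\ell+1}}.\qedhere
\]
\end{proof}

\begin{exa}\label{exa}
The arrangement in $(\CC^3,0)$ defined by $f=xy$ is holonomic, and $\p_z$ is logarithmic.
For $\Gamma=\ideal{x,y,z}_\CC$ and $\gamma=ax+by+cz$ with $c\ne0$, we get $I_\gamma=\cO_X$.
So $V(I_\gamma)$ can be empty for generic $\gamma$.
This cannot happen if $\Gamma\subseteq\mm_X^2$, or if all logarithmic derivations vanish at $0$, since then $I_\gamma\subseteq\mm_X$.
\end{exa}

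\end{document}
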